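\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sharp heat kernel and $L^p$ estimates for Hardy operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0<2\alpha<n$ and $H=(-\Delta)^{\alpha}+a|x|^{-2\alpha}$, where $a$ is any coupling constant for which $H\ge0$, the critical one included. We determine the exact range of $p$ for which $e^{-tH}$ is bounded on $L^p(\R^n)$, and we extend to every $\alpha$ the equivalence of the $L^p$ Sobolev norms defined by $H$ and by $-\Delta$, which was known for $\alpha\le1$. Both results come from a pointwise heat kernel bound whose weight at the origin is optimal. The kernel decays at the free polynomial rate for fractional $\alpha$, and has a Gaussian bound with the sharp free coefficient for integral $\alpha$. No positivity of the semigroup is used.
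\end{abstract}

\section{Introduction}

Let $n\ge2$ and $0<2\alpha<n$. We study the parabolic equation
\begin{equation}\label{eq}
\partial_tu+(-\Delta)^{\alpha}u+a|x|^{-2\alpha}u=0,\qquad (t,x)\in(0,\infty)\times\R^n .
\end{equation}
The potential has the same scaling as $(-\Delta)^\alpha$ and lies just outside the Kato class $K_{2\alpha}(\R^n)$. It is the Coulomb potential of a relativistic atom for $\alpha=\frac12$, the inverse square potential for $\alpha=1$ and the Rellich potential for $\alpha=2$. By the sharp Hardy inequality \cite{Herbst,Yafaev}, the form
$$
q[u]=\|(-\Delta)^{\alpha/2}u\|_2^2+a\int|x|^{-2\alpha}|u|^2dx,\qquad u\in C_c^\infty(\R^n\setminus\{0\}),
$$
is nonnegative exactly when
$$
a\ge a_*:=-4^{\alpha}\,\frac{\Gamma(\frac{n+2\alpha}4)^2}{\Gamma(\frac{n-2\alpha}4)^2}.
$$
We always assume $a\ge a_*$. The Hardy operator $H$ is the corresponding Friedrichs extension.

Our results involve two numbers attached to $H$. Put $\sigma_*=\frac{n-2\alpha}2$ and
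\begin{equation}\label{psi}
\Psi_\ell(\zeta)=4^\alpha\,\frac{\Gamma(\frac{\ell+\zeta+2\alpha}2)\,\Gamma(\frac{\ell+n-\zeta}2)}{\Gamma(\frac{\ell+\zeta}2)\,\Gamma(\frac{\ell+n-2\alpha-\zeta}2)},\qquad \ell=0,1,2,\dots
\end{equation}
A zero of one of the functions $\Psi_\ell+a$ is called a \emph{root}. Let $\sigma$ be the largest real part of a root in the half-plane $\Re\zeta\le\sigma_*$. If $a>a_*$, let $\nu+1$ be the largest multiplicity of a root on the line $\Re\zeta=\sigma$. If $a=a_*$, let $\nu=0$. These numbers are well defined by Proposition \ref{A1}. For $a_*\le a\le0$ we have $\nu=0$, and $\sigma$ is the solution of $\Psi_0(\sigma)=-a$ in $[0,\sigma_*]$. For example, if $\alpha=2$ and $a\le 0$, then
$$
\sigma=\frac{n-4}2-\frac12\Big((n-2)^2+4-4\sqrt{(n-2)^2-a}\Big)^{1/2}.
$$
Our main result on $L^p$ is the following.

\begin{theorem}\label{T1}
Let $0<2\alpha<n$ and $a\ge a_*$.

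{\rm(i)} If $\sigma>0$, then $e^{-tH}$ is bounded on $L^p(\R^n)$ if and only if $\frac n{n-\sigma}<p<\frac n\sigma$. If $\sigma\le0$, it is bounded for $1<p<\infty$, and also for $p=1,\infty$ unless $\sigma=0<\nu$. The bounds are uniform in $t>0$.

{\rm(ii)} Let $0<s\le2\alpha$, $1<p<\infty$ and $f\in C_c^\infty(\R^n\setminus\{0\})$. Then
\begin{align}
\||x|^{-s}f\|_p+\|(-\Delta)^{\frac s2}f\|_p&\le C\|H^{\frac s{2\alpha}}f\|_p &&\text{if }\ s+\sigma<\tfrac np<n-\sigma,\label{S1}\\
\|H^{\frac s{2\alpha}}f\|_p&\le C\|(-\Delta)^{\frac s2}f\|_p &&\text{if }\ \max\{s,\sigma\}<\tfrac np<n-\sigma.\label{S2}
\end{align}
\end{theorem}

The closest earlier results are listed below.
\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
Liskevich \& Sobol \cite{LS}; Milman \& Semenov \cite{MS} & $\alpha=1$ & heat kernel\\ \hline
Killip, Miao, Visan, Zhang \& Zheng \cite{KMVZZ} & $\alpha=1$ & Sobolev norms\\ \hline
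Bogdan, Grzywny, Jakubowski \& Pilarczyk \cite{BGJP} & $\alpha<1$, $a\le0$ & heat kernel\\ \hline
Cho, Kim, Song \& Vondra\v cek \cite{CKSV}; Jakubowski \& Wang \cite{JW} & $\alpha<1$, $a>0$ & heat kernel\\ \hline
Frank, Merz \& Siedentop \cite{FMS}; Merz \cite{Merz}; Bui \& D'Ancona \cite{BuD} & $\alpha<1$ & Sobolev norms\\ \hline
Gregorio \& Mildner \cite{GM} & $\alpha=2$, $a>a_*$ & $\frac{2n}{n+4}\le p\le\frac{2n}{n-4}$\\ \hline
\end{tabular}
\end{center}
The last line gives the interval on which \cite{GM} shows that $e^{-tH}$ is bounded. The other works rest on the positivity of $e^{-tH}$, through desingularizing weights or Markov processes, and the recent multiplier theorem \cite{Merz26} is likewise restricted to $\alpha<1$. Positivity fails for $\alpha>1$, already when $a=0$. To our knowledge it has remained open whether this theory extends to higher orders. Theorem \ref{T1} gives the extension for every order and every admissible coupling. The ranges in \eqref{S1}--\eqref{S2} are those of \cite{KMVZZ} when $\alpha=1$.

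We deduce Theorem \ref{T1} from estimates of the kernel $K(t,x,y)$ of $e^{-tH}$. Define
$$
w(x)=\begin{cases}|x|^{-\sigma}\big(1+\log\frac1{|x|}\big)^{\nu},&|x|\le1,\\ 1,&|x|>1,\end{cases}
\qquad w_t(x)=w(t^{-\frac1{2\alpha}}x).
$$

\begin{theorem}\label{T2}
The operator $e^{-tH}$ has a kernel which is continuous for $x,y\ne0$, and
\begin{equation}\label{K1}
|K(t,x,y)|\le C\,w_t(x)w_t(y)\,\frac{t}{(|x-y|^2+t^{1/\alpha})^{\frac n2+\alpha}},\qquad t>0.
\end{equation}
If $\alpha=m$ is an integer, then for every $\varepsilon>0$
\begin{equation}\label{K2}
|K(t,x,y)|\le C_\varepsilon\,w_t(x)w_t(y)\,t^{-\frac n{2m}}\exp\Big\{-\frac{\varsigma_m}{1+\varepsilon}\,\frac{|x-y|^{\frac{2m}{2m-1}}}{t^{\frac1{2m-1}}}\Big\},\qquad t>0,
\end{equation}
where $\varsigma_m=(2m-1)(2m)^{-\frac{2m}{2m-1}}\sin\frac\pi{4m-2}$ is the sharp coefficient of the free kernel.
\end{theorem}

The weight cannot be improved for any value of the parameters.

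\begin{theorem}\label{T3}
We have $\limsup_{x\to0}K(1,x,x)/w(x)^2>0$. If $a_*\le a\le0$, there are $c_0,\eta>0$ such that
\begin{equation}\label{K3}
K(1,x,y)=|x|^{-\sigma}|y|^{-\sigma}\big(c_0+O(|x|^\eta+|y|^\eta)\big),\qquad |x|,|y|\le1.
\end{equation}
\end{theorem}

We comment on the method and on the statements.

\textbf{(1).} Our starting point is the work of Huang, Wang, Zheng and Duan \cite{HWZD} on Kato class potentials. They dispense with positivity by means of two tools. One is conjugation with linear exponential weights, which goes back to Davies \cite{Davies} and Barbatis and Davies \cite{BD}. The other is a perturbation series controlled by the 3P inequality of Bogdan and Jakubowski \cite{BJ}. In Section \ref{sec2} we combine these tools into one majorant, for complex time, and apply it to the part of the potential away from the origin.

\textbf{(2).} The singular part of the potential is not a small perturbation. We only use that it has compact support, so that a path passing through it pays the free decay on the way in and on the way out. This gives the sharp off-diagonal decay between unit cubes, in $L^2$.

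\textbf{(3).} In Section \ref{sec3} we pass from $L^2$ to pointwise bounds by the Mellin transform, following Kondrat'ev \cite{Kon}. For integral $\alpha$, $H$ is a differential operator with a conical singularity, and related results in that theory include Kozlov's Green function estimates in cones \cite{Koz} and the bounded imaginary powers of \cite{CSS}. That theory does not cover nonlocal operators. For these, localization produces extra poles, and we show that the poles of $\Psi_\ell$ cancel them exactly.

\textbf{(4).} For $a>0$ complex roots have to be taken into account. If $\alpha=m\ge3$, then $\Psi_0(\zeta)=\prod_{j=0}^{m-1}(\zeta+2j)(2\sigma_*+2j-\zeta)$. On the segment from $1$ to $1+i\sqrt n$, its argument goes from $0$ to a value which tends to $m\pi/2>\pi$ as $n\to\infty$. So for large $n$ some $a>0$ has $\sigma\ge1$, although no real root lies in $[0,\sigma_*]$.

Theorem \ref{T1} is proved in Section \ref{sec4}. The properties of $\Psi_\ell$ that we need are collected in the appendix.

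\section{Sharp off-diagonal estimates in $L^2$}\label{sec2}

Write $H_0=(-\Delta)^\alpha$, $V=a|x|^{-2\alpha}$ and $\la x\ra=(1+|x|^2)^{1/2}$. Let $\mathcal Q\supset W^{\alpha,2}(\R^n)$ be the form domain of $H$. Frank \cite[Theorem 1.2]{Frank} proved that, for $0<\tau<\alpha<\frac n2$ and $a=a_*$,
$$
\|(-\Delta)^{\tau/2}u\|_2\le Cq[u]^{\frac\tau{2\alpha}}\|u\|_2^{1-\frac\tau\alpha},\qquad u\in C_c^\infty(\R^n).
$$
The form increases with $a$. Hence Hardy's inequality gives, for all $a\ge a_*$,
\begin{equation}\label{fr}
\||x|^{-\tau}u\|_2\le Cq[u]^{\frac\tau{2\alpha}}\|u\|_2^{1-\frac\tau\alpha},\qquad u\in\mathcal Q,\quad 0<\tau<\alpha .
\end{equation}
By the spectral theorem and duality, for $|\arg z|\le\frac\pi4$,
\begin{equation}\label{sm}
\||x|^{-\tau}e^{-zH}\|_{L^2,L^2}\le C|z|^{-\frac\tau{2\alpha}},\qquad \||x|^{-\tau}e^{-zH}|x|^{-\tau}\|_{L^2,L^2}\le C|z|^{-\frac\tau\alpha}.
\end{equation}

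In this section we fix $\tau<\alpha$ with $2\alpha-\tau<\frac n2$. Then $|x|^{\tau-2\alpha}$ is locally square integrable, and $|x|^{\tau-2\alpha}\varphi\in L^2$ for $\varphi\in W^{2\alpha,2}$. By \eqref{fr} and density,
\begin{equation}\label{form}
q(u,\varphi)=(u,H_0\varphi)+\int Vu\overline\varphi\,dx,\qquad u\in\mathcal Q,\ \varphi\in W^{2\alpha,2}.
\end{equation}
In particular $Hu=H_0u+Vu$ as tempered distributions for $u\in D(H)$. Let $U$ be real and bounded, and $H'=H_0+U$. Differentiating $(e^{-szH'}f,e^{-(1-s)\bar zH}g)$ in $s$ and using \eqref{form}, we obtain for $f,g\in L^2$
\begin{equation}\label{duh}
(e^{-zH'}f-e^{-zH}f,g)=z\int_0^1\!\!\int(V-U)\,e^{-szH'}f\;\overline{e^{-(1-s)\bar zH}g}\,dx\,ds .
\end{equation}

We treat integral and fractional $\alpha$ together. If $\alpha=m\in\N$, then $\lambda\ge0$ is an arbitrary parameter and $b$ is any number larger than $b_m=(\sin\frac\pi{4m-2})^{1-2m}$. If $\alpha\notin\N$, then $\lambda=0$ and $b$ plays no role. Constants may depend on $b$ but not on $\lambda$. Put
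$$
I(t,x)=\min\{t^{-\frac n{2\alpha}},\,t|x|^{-n-2\alpha}\},\qquad I_\lambda(t,x)=I(t,x)e^{b\lambda^{2\alpha}t-\lambda|x|}.
$$
Comparing $t$ with $s$ and $|x|$ with $|y|$ shows that $\min\{I(t,x),I(s,y)\}\le CI(t+s,x+y)$. This gives the 3P inequality
$$
I(t,x)I(s,y)\le CI(t+s,x+y)\big(I(t,x)+I(s,y)\big).
$$
Since $\int I(t,x)dx$ is a constant, the triangle inequality yields
\begin{equation}\label{3P}
\int I_\lambda(t,x-y)I_\lambda(s,y)\,dy\le CI_\lambda(t+s,x).
\end{equation}
In the same way,
\begin{equation}\label{3Pd}
\sum_{k\in\mathbb Z^n}\la x-k\ra^{-n-2\alpha}\la k-y\ra^{-n-2\alpha}\le C\la x-y\ra^{-n-2\alpha}.
\end{equation}

The first lemma is a complex time version, for bounded potentials, of the estimates in \cite{HWZD}.

\begin{lemma}\label{L1}
Let $U$ be real and bounded. There is $\theta\in(0,\frac\pi4]$ such that, for $|\arg z|\le\theta$ and $0<|z|\le1$, the kernel of $e^{-z(H_0+U)}$ is bounded in modulus by $CI_\lambda(|z|,x-y)$.
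\end{lemma}

\begin{proof}
We first estimate the free kernel $K_0(z,x)$.

Let $\alpha\notin\N$. By scaling we may take $|z|=1$. Subtract from $e^{-z|\xi|^{2\alpha}}$ a test function equal to $1$ near $0$, and decompose the difference dyadically. For every $M$, the piece on $|\xi|\sim2^j$ contributes at most $C_M2^{jn}\min\{2^{2\alpha j},2^{-Mj}\}\la2^jx\ra^{-M}$ to the kernel. The sum over $j$ is $O(\la x\ra^{-n-2\alpha})$.

Let $\alpha=m$. For a unit vector $e$, the symbol $P_\lambda(\xi)=(|\xi|^2-\lambda^2+2i\lambda e\cdot\xi)^m$ satisfies $\Re P_\lambda\ge-b_m\lambda^{2m}$ by \cite{BD}. It also satisfies $\Re P_\lambda\ge\frac12|\xi|^{2m}-C\lambda^{2m}$ and $|P_\lambda|\le C(|\xi|^{2m}+\lambda^{2m})$. Let $b_m<b'<b$. A convex combination of the two lower bounds gives $c,\theta>0$ with
$$
\Re(zP_\lambda(\xi))\ge|z|\big(c|\xi|^{2m}-b'\lambda^{2m}\big),\qquad|\arg z|\le\theta .
$$
Shifting $\xi$ to $\xi+i\lambda x/|x|$ in the Fourier integral, we get
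$$
|K_0(z,x)|\le C|z|^{-\frac n{2m}}e^{b'\lambda^{2m}|z|-\lambda|x|}.
$$
Using this with $\lambda+|z|^{-1/2m}$ in place of $\lambda$ gives $|K_0(z,x)|\le CI_\lambda(|z|,x)$.

Finally, expand $e^{-z(H_0+U)}$ in the Dyson series along the segment $[0,z]$. By \eqref{3P}, the kernel of the $j$-th term is at most $C^{j+1}\|U\|_\infty^jI_\lambda(|z|,x-y)/j!$. Summation completes the proof.
\end{proof}

Let $\mathcal C(k)$ be the unit cube centered at $k\in\mathbb Z^n$, and put
$$
\omega(t,x)=\la x\ra^{-n-2\alpha}e^{b\lambda^{2\alpha}t-\lambda|x|}.
$$
We write $X\lesssim Y$ for $X\le Ce^{C\lambda}Y$. Since $2m>1$, the factor $e^{C\lambda}$ can be removed at the end of an argument by enlarging $b$ by an arbitrarily small amount.

\begin{prop}\label{P1}
For every integer $i\ge0$ and all $j,k\in\mathbb Z^n$,
$$
\|1_{\mathcal C(j)}H^ie^{-H/2}1_{\mathcal C(k)}\|_{L^2,L^2}\le C_i\,\omega(\tfrac12,j-k).
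$$
\end{prop}

\begin{proof}
Let $U=V1_{\{|x|>1\}}$, $V_1=V-U$ and $H'=H_0+U$. Take $z$ as in Lemma \ref{L1} and put $t=|z|$. By Schur's test,
\begin{equation}\label{o1}
\|1_{\mathcal C(j)}e^{-zH'}1_{\mathcal C(k)}\|_{L^2,L^2}\lesssim\omega(t,j-k).
\end{equation}
Call $k$ \emph{far} if $\mathcal C(k)$ does not meet $B(0,2)$. Let $f$ and $g$ be unit vectors of $L^2(\mathcal C(k))$ and $L^2(\mathcal C(j))$.

\textbf{Step 1.} Suppose $k$ is far. Lemma \ref{L1} gives $|e^{-zH'}f(x)|\lesssim\omega(t,k)$ for $|x|\le1$. Since $|x|^\tau V_1\in L^2$,
\begin{equation}\label{o2}
\||x|^\tau V_1e^{-zH'}f\|_2\lesssim\omega(t,k).
\end{equation}
Insert this into \eqref{duh} and use the two bounds \eqref{sm}, which are integrable in time because $\tau<\alpha$. As $\omega$ is nondecreasing in $t$, we obtain
\begin{equation}\label{o3}
\|e^{-zH}f-e^{-zH'}f\|_2+\||x|^{-\tau}e^{-zH}f\|_{L^2(B(0,1))}\lesssim\omega(t,k).
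\end{equation}

\textbf{Step 2.} We claim that
\begin{equation}\label{o4}
|(e^{-zH}f,g)|\lesssim\omega(t,j-k).
\end{equation}
If neither index is far, this follows from $\|e^{-zH}\|_{L^2,L^2}\le1$. If exactly one is far, it follows from \eqref{o1}, \eqref{o3} and symmetry. If both are far, we apply \eqref{o2} to $f$ and \eqref{o3} to $g$ in \eqref{duh}. This gives
$$
|(e^{-zH}f-e^{-zH'}f,g)|\lesssim\int_0^1\omega(st,k)\,\omega((1-s)t,j)\,ds\lesssim\omega(t,j-k),
$$
and \eqref{o1} proves the claim.

\textbf{Step 3.} Apply Cauchy's formula for the $i$-th derivative of $(e^{-zH}f,g)$ on the circle $|z-\frac12|=\frac\theta4$. There $t\le\frac12+\frac\theta4$. Since $\theta$ may be decreased and $b>b_m$ is arbitrary, the proposition follows from \eqref{o4}.
\end{proof}

\section{Sharp heat kernel estimates}\label{sec3}

Let $\iota=0$ if $\alpha\in\N$, and $\iota=1$ otherwise. Off the diagonal, the kernel of $H_0$ is a constant multiple of $\iota|x-y|^{-n-2\alpha}$. We use the local norms
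$$
[u]_x=\|u\|_{L^2(B(x,6))}+\iota\int\la x-y\ra^{-n-2\alpha}|u(y)|\,dy .
$$
We write $D(H^\infty)=\bigcap_jD(H^j)$, and $G_0=c_{n,\alpha}|x|^{2\alpha-n}$ for the fundamental solution of $H_0$. We begin away from the origin.

\begin{lemma}\label{L2}
For every $k\in\N$ there are $N$ and $C$ such that, for $u\in D(H^\infty)$, $|x_0|\ge\frac12$ and $|x-x_0|\le4$,
$$
\|u\|_{C^k(B(x_0,1/8))}\le C\sum_{j\le N}[H^ju]_x .
$$
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(B(0,\epsilon))$ equal $1$ near $0$. Put $E=\phi G_0$ and $\psi=\delta-H_0E$. The Fourier transform of $\psi$ is bounded and rapidly decreasing, because $(1-\phi)G_0$ is a smooth symbol. So $\psi$ is smooth, and convolution with $E$ maps $W^{r,2}$ to $W^{r+2\alpha,2}$. For $|y|\ge2\epsilon$, all derivatives of $\psi=-H_0E$ are $O(\iota|y|^{-n-2\alpha})$. From
$$
u=E*(Hu-Vu)+\psi*u
$$
we obtain, for balls $B_R=B(x_0,R)$ with $R+2\epsilon\le\frac14$,
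$$
\|u\|_{W^{r+2\alpha,2}(B_R)}\le C\big(\|Hu\|_{W^{r,2}(B_{R+2\epsilon})}+\|u\|_{W^{r,2}(B_{R+2\epsilon})}+[u]_x\big).
$$
Here we used that all derivatives of $V$ are bounded on $|y|\ge\frac14$. The same estimate holds for each $H^ju$. Choose $N$ with $2\alpha N>k+\frac n2$, take $\epsilon=\frac1{16N}$, iterate $N$ times and apply Sobolev's embedding.
\end{proof}

Let $\mathcal P$ be the span of the functions $|y|^{-\zeta}(\log|y|)^iY(y/|y|)$, where $\Psi_\ell(\zeta)=-a$, $\Re\zeta=\sigma$, $0\le i\le\nu$, and $Y$ is a spherical harmonic of degree $\ell$. This space has finite dimension, and we fix a norm on it.

\begin{prop}\label{P2}
There are $N$, $C$, $\eta>0$ and a linear map $u\mapsto P_u$ from $D(H^\infty)$ to $\mathcal P$ such that, for every $|x|\le1$,
$$
\|P_u\|+\sup_{0<|y|\le1}|y|^{\sigma-\eta}|u(y)-P_u(y)|\le C\sum_{j\le N}[H^ju]_x .
$$
\end{prop}

\begin{proof}
Write $\|u\|_*$ for the sum on the right; $N$ will be enlarged finitely many times. Let $\chi\in C_c^\infty(B(0,2))$ be radial and equal to $1$ on $B(0,1)$. Put
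$$
u_j=H^ju,\qquad v_j=\chi u_j,\qquad g_j=H_0(\chi u_j)-\chi H_0u_j,
$$
so that
\begin{equation}\label{rec0}
H_0v_j+Vv_j=v_{j+1}+g_j .
\end{equation}

\textbf{Step 1.} The commutator. We claim that $g_j$ is smooth on $\R^n$ and that, for each $j$ and $\gamma$,
\begin{equation}\label{g}
|\partial^\gamma g_j(y)|\le C\la y\ra^{-n-2\alpha-|\gamma|}\|u\|_* .
\end{equation}
Let $\chi_1\in C_c^\infty(\{\frac12<|y|<3\})$ equal $1$ on $\{\frac34\le|y|\le\frac52\}$. By Lemma \ref{L2}, $\chi_1u_j$ is a test function with controlled derivatives, so its contribution satisfies \eqref{g}. The contribution of $(1-\chi_1)u_j$ is a multiple of
$$
\iota\int\frac{\chi(y')-\chi(y)}{|y-y'|^{n+2\alpha}}(1-\chi_1(y'))u_j(y')\,dy' .
$$
The integrand vanishes for $|y-y'|<\frac14$, so we may differentiate under the integral. This proves \eqref{g}. If $\alpha\in\N$, then $g_j$ is supported in $1\le|y|\le2$.

\textbf{Step 2.} The Mellin transform. Let $\Pi_\ell$ be the projection of $L^2(S^{n-1})$ onto the harmonics of degree $\ell$, and put
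$$
\widehat v_\ell(\zeta)=\int_0^\infty r^{\zeta-1}\Pi_\ell v(r\,\cdot)\,dr,\qquad\Lambda=1+\ell+|\Im\zeta| .
$$
Let $X^{c,k}$ be the space of $v$ such that $|y|^cv$ belongs to $W^{k,2}$ of the cylinder $\R\times S^{n-1}$, in the variables $(\log|y|,y/|y|)$. Its squared norm is equivalent to
$$
\sum_\ell\int_{\Re\zeta=c}\Lambda^{2k}\|\widehat v_\ell(\zeta)\|^2|d\zeta| .
$$
Note that $X^{n/2,0}=L^2(\R^n)$, and that $|v(y)|\le C|y|^{-c}\|v\|_{X^{c,k}}$ if $k>\frac n2$. For functions supported in $B(0,2)$, the $X^{c,k}$ norm controls the $X^{c',k}$ norm whenever $c'>c$.

By \eqref{fr}, $v_j\in X^{c,0}$ for all $c>\sigma_*$, and $Vv_j\in L^1$. So \eqref{rec0} gives $v_j=G_0*(v_{j+1}+g_j-Vv_j)$. We integrate this against $|y|^{\zeta-n}Y(y/|y|)$ and use \eqref{riesz} with $2\sigma_*-\zeta$ in place of $\zeta$. Fubini's theorem applies for $\sigma_*<\Re\zeta<2\sigma_*$, and in that strip
\begin{equation}\label{rec}
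\widehat v_{j,\ell}(\zeta)=\frac{\widehat v_{j+1,\ell}(\zeta+2\alpha)+\widehat g_{j,\ell}(\zeta+2\alpha)}{\Psi_\ell(\zeta)+a}.
\end{equation}

Write $g_j$ as $\chi$ times a Taylor polynomial at $0$, plus a remainder vanishing to high order. A polynomial is a sum of terms $|y|^{\ell+2i}Y(y/|y|)$, with $i\ge0$ and $Y$ of degree $\ell$. Hence, by \eqref{g}, $\widehat g_{j,\ell}(\zeta+2\alpha)$ extends meromorphically to $\Re\zeta<n$, with at most simple poles at the points $-2\alpha-\ell-2i$. Away from these points it is $O(\Lambda^{-M}\|u\|_*)$ in vertical strips, for any prescribed $M$.

If $\alpha\in\N$, these poles are absent. If $\alpha\notin\N$, they are poles of $\Psi_\ell$ by Proposition \ref{A1}(a). In both cases $\widehat g_{j,\ell}(\zeta+2\alpha)/(\Psi_\ell(\zeta)+a)$ has poles in $\Re\zeta<2\sigma_*$ only at the zeros of $\Psi_\ell+a$, and their order is at most the multiplicity of the zero.

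\textbf{Step 3.} Shifting the contour. Fix $c_+\in(\sigma_*,2\sigma_*)$ such that there is no root in $\sigma_*<\Re\zeta\le c_+$. Call $c\le c_+$ \emph{regular} if the line $\Re\zeta=c$ contains no root and $-c-2\alpha$ is not an integer.

Suppose that $c$ is regular and $v_{j+1}\in X^{c',k}$ with $c'<c+2\alpha$. Then $\widehat v_{j+1,\ell}(\zeta+2\alpha)$ is holomorphic near the strip $c\le\Re\zeta\le c_+$ and bounded there. In this strip $|\Psi_\ell+a|\ge C^{-1}\Lambda^{2\alpha}$ for large $\Lambda$, by Proposition \ref{A1}(a). So in the Mellin inversion formula we may use \eqref{rec} to move the line of integration from $c_+$ to $c$. This gives
\begin{equation}\label{shift}
v_j=\sum_\ell\ \sum_{c<\Re\zeta_0\le\sigma_*}\operatorname*{Res}_{\zeta=\zeta_0}\big(|y|^{-\zeta}\widehat v_{j,\ell}(\zeta)\big)+R_j,
\end{equation}
where the sum is over finitely many roots $\zeta_0$. The coefficients of the residues and the norm $\|R_j\|_{X^{c,k+2\alpha}}$ are at most $C(\|v_{j+1}\|_{X^{c',k}}+\|u\|_*)$. If $c>\sigma$, there are no residues.

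Since $\frac n2-2\alpha<\sigma_*$, we can choose $M>\frac n{4\alpha}$ and regular numbers $c_1,\dots,c_{M-1}\in(\sigma,c_+]$ such that, with $c_M=\frac n2$,
$$
c_1<\sigma+\alpha,\qquad c_{j+1}<c_j+2\alpha\quad(1\le j<M).
$$
We start from $v_M\in X^{n/2,0}$. Descending induction gives $\|v_j\|_{X^{c_j,2\alpha(M-j)}}\le C\|u\|_*$ for $1\le j\le M$.

Finally apply \eqref{shift} with $j=0$ and a regular $c=\sigma-\eta$. Here $0<\eta<\alpha$ is so small that there is no root in $c\le\Re\zeta<\sigma$. Let $P_u$ be the sum of the residues. The remainder lies in $X^{c,2\alpha M}$, so it is $O(|y|^{-\sigma+\eta}\|u\|_*)$. This proves the proposition if $a>a_*$.

\textbf{Step 4.} The critical coupling. If $a=a_*$, the only root on $\Re\zeta=\sigma=\sigma_*$ is the double zero $\sigma_*$ of $\Psi_0+a_*$. So $P_u=(A\log\frac1{|y|}+B)|y|^{-\sigma_*}$, and we must show that $A=0$.

For a function $v$, let $F_v(s)=e^{-\sigma_*s}\Pi_0v(e^{-s})$. By \eqref{qform}, Proposition \ref{A1}(b) and Plancherel's theorem,
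$$
\int_\R|F_v(s+1)-F_v(s)|^2ds\le Cq[v],\qquad v\in C_c^\infty(\R^n\setminus\{0\}).
$$
By Fatou's lemma this extends to $v\in\mathcal Q$. But $F_u(s+1)-F_u(s)\to A$ as $s\to\infty$. Hence $A=0$.
\end{proof}

We can now prove the upper bounds.

\medskip\noindent\emph{\textbf{The proof of Theorem \ref{T2}.}}
The operator $H$ is homogeneous of degree $2\alpha$ under dilations, so it suffices to take $t=1$. Let $f\in L^2$ and $u=e^{-H/2}f\in D(H^\infty)$. Lemma \ref{L2} and Proposition \ref{P2} give
\begin{equation}\label{pt}
|u(x)|\le Cw(x)\sum_{j\le N}[H^ju]_x\le Cw(x)\|f\|_2,\qquad x\ne0 .
\end{equation}
Hence $u(x)=(f,\phi_x)$ for a real function $\phi_x\in L^2$. By Lemma \ref{L2} with $k=1$ and Proposition \ref{P2}, together with dilation invariance, $\phi_x$ depends continuously on $x\neq0$. The kernel of $e^{-H}$ is
$$
K(1,x,y)=(\phi_x,\phi_y).
$$

Now let $f$ be supported in $\mathcal C(k)$. By Proposition \ref{P1},
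$$
[H^ju]_x\lesssim\omega(\tfrac12,x-k)\|f\|_2 .
$$
Indeed, if $\alpha\in\N$ only the cubes near $x$ enter $[\,\cdot\,]_x$, and if $\alpha\notin\N$ we have $\lambda=0$ and use \eqref{3Pd}. Thus \eqref{pt} gives $\|\phi_x\|_{L^2(\mathcal C(k))}\lesssim w(x)\omega(\frac12,x-k)$. The Cauchy--Schwarz inequality on each cube and \eqref{3Pd} yield, for every $b>b_m$,
$$
|K(1,x,y)|\le Cw(x)w(y)\la x-y\ra^{-n-2\alpha}e^{b\lambda^{2\alpha}-\lambda|x-y|}.
$$
The choice $\lambda=0$ proves \eqref{K1}. If $\alpha=m$, the minimum of the exponent over $\lambda\ge0$ is
$$
-(b_m/b)^{\frac1{2m-1}}\varsigma_m|x-y|^{\frac{2m}{2m-1}},
$$
which proves \eqref{K2}. \qed

\medskip\noindent\emph{\textbf{The proof of Theorem \ref{T3}.}}
We divide the proof into three steps.

\textbf{Step 1.} A singular element of $D(H)$. Choose $\ell$ and a zero $\zeta_0$ of $\Psi_\ell+a$ with $\Re\zeta_0=\sigma$ and multiplicity at least $\nu+1$. Let $Y\ne0$ be a spherical harmonic of degree $\ell$, and let $L>n+|\sigma|$. Take a polynomial $Q$ which vanishes at the poles of $\Psi_\ell$ in $|\Re\zeta|\le L+2\alpha$, but not at $\zeta_0$. With $\Phi(\zeta)=e^{\zeta^2}Q(\zeta)(\zeta-\zeta_0)^{-\nu-1}$, put
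$$
v=\frac Y{2\pi i}\int_{\Re\zeta=c_+}|x|^{-\zeta}\Phi(\zeta)\,d\zeta,\qquad
f=\frac Y{2\pi i}\int_{\Re\zeta=c_+}|x|^{-\zeta-2\alpha}(\Psi_\ell(\zeta)+a)\Phi(\zeta)\,d\zeta .
$$
We move the contours. The function $v$ decreases rapidly at infinity. Near $0$ it equals $|x|^{-\zeta_0}Y$ times a polynomial in $\log|x|$ of exact degree $\nu$, up to $O(|x|^L)$. These statements may be differentiated. In particular $v\ne o(w)$ at the origin. The second integrand has no pole in $|\Re\zeta|\le L+2\alpha$, so
$$
|f(x)|\le C\min\{|x|,|x|^{-1}\}^L .
$$
By \eqref{riesz}, $v=G_0*(f-Vv)$, that is, $H_0v+Vv=f$.

We check that $v\in\mathcal Q$. Write $|x|^{\sigma_*}v=F(\log|x|)Y$. Let $\phi\in C_c^\infty(\R)$ equal $1$ near $0$, and put $v_\epsilon=\phi(\epsilon\log|x|)v$. If $a>a_*$, then $F$ and all its derivatives lie in $L^2(\R)$. If $a=a_*$, then $F$ is bounded, all its derivatives of positive order lie in $L^2(\R)$, and the multiplier in \eqref{qform} vanishes to second order at $\sigma_*$. In both cases \eqref{qform} shows that $q[v_\epsilon]$ is bounded as $\epsilon\to0$. Since $v_\epsilon\to v$ in $L^2$, we get $v\in\mathcal Q$. By \eqref{form}, $v\in D(H)$ and $Hv=f$.

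\textbf{Step 2.} The singularity survives the evolution. Suppose that $e^{-H/2}g=o(w)$ at the origin for every $g\in L^2$. By scaling, the same holds for $e^{-tH}g$, for each $t>0$. We have
\begin{equation}\label{vv}
v=e^{-H}v+\int_0^1e^{-tH}f\,dt .
\end{equation}
Let $|x|\le1$ and $t\le1$. Since $|f(y)|\le C(|x|^L+\min\{|x-y|,1\}^L)$, Theorem \ref{T2} gives
$$
|e^{-tH}f(x)|\le Cw_t(x)\big(|x|^L+t^{\kappa}\big),
$$
with $\kappa=1$ if $\alpha\notin\N$, and $\kappa=\frac L{2\alpha}$ if $\alpha\in\N$. With $\sigma_-=\max\{-\sigma,0\}$, the definition of $w$ gives
$$
w_t(x)\le w(x)\min\{t^{-\frac1{2\alpha}},|x|^{-1}\}^{\sigma_-}.
$$
Therefore
$$
|e^{-tH}f(x)|/w(x)\le C\big(1+t^{\kappa-\frac{\sigma_-}{2\alpha}}\big).
$$
The right side is integrable on $(0,1)$. For $\alpha\notin\N$ this uses $\sigma>-4\alpha$, from Proposition \ref{A1}(c). Dominated convergence in \eqref{vv} gives $v=o(w)$, a contradiction.

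\textbf{Step 3.} By Step 2 there is $g\in L^2$ such that $u=e^{-H/2}g$ is not $o(w)$. In particular $P_u\ne0$. Since $|u(x)|^2\le K(1,x,x)\|g\|_2^2$, the first assertion follows.

If $a\le0$, then $\mathcal P$ is spanned by $|x|^{-\sigma}$. Proposition \ref{P2} gives $\phi_x=|x|^{-\sigma}\phi_0+O(|x|^{-\sigma+\eta})$ in $L^2$ for some $\phi_0\in L^2$, and we have just seen that $\phi_0\ne0$. This proves \eqref{K3} with $c_0=\|\phi_0\|_2^2$. \qed

\section{$L^p$ estimates for Hardy operators}\label{sec4}

As in \cite{KMVZZ,FMS}, we compare the Sobolev norms through a generalized Hardy inequality and a bound for the difference of the two powers. We estimate that difference directly from Duhamel's formula, so no square functions are needed. For $\beta\ge-2\alpha$ and $\gamma>0$, let $T_\beta^\gamma$ be the operator with kernel
$$
\int_0^\infty t^{\frac\gamma{2\alpha}-1}k_\beta(t,x,y)\,dt,
$$
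where
$$
k_\beta(t,x,y)=\min\{1,t^{-\frac1{2\alpha}}|x|\}^{-\beta}\min\{1,t^{-\frac1{2\alpha}}|y|\}^{-\beta}I(t,x-y).
$$
For fixed $p$ we write $\|f\|_{(h)}=\||x|^{h-n/p}f\|_p$.

\begin{lemma}\label{L3}
If $1\le p\le\infty$ and $\beta+\gamma<h<n-\beta$, then $\|T_\beta^\gamma f\|_{(h-\gamma)}\le C\|f\|_{(h)}$.
\end{lemma}

\begin{proof}
We have $-2\alpha<h<n+2\alpha$ and $h+\beta<n$. Splitting the integral at $|y|=1$, we find
$$
\int k_\beta(1,x,y)|y|^{-h}dy\le C\min\{1,|x|\}^{-\beta}\la x\ra^{-h}.
$$
By scaling, with $r=t^{1/2\alpha}$, the same integral at time $t$ is $O(|x|^{-h})$ for $r\le|x|$, and $O(r^{\beta-h}|x|^{-\beta})$ for $r\ge|x|$. Integration against $r^{\gamma-1}dr$ gives $T_\beta^\gamma|x|^{-h}\le C|x|^{\gamma-h}$. This is the case $p=\infty$.

The number $n+\gamma-h$ lies in the same interval as $h$, and the kernel is symmetric. So the case $p=1$ follows by duality. Interpolation with respect to the measure $|x|^{-n}dx$ completes the proof.
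\end{proof}

\noindent\emph{\textbf{The proof of Theorem \ref{T1}.}}

\textbf{Step 1.} The semigroup. By scaling, the $L^p$ norm of $e^{-tH}$ does not depend on $t$. By \eqref{K1} and H\"older's inequality,
$$
\|1_{\mathcal C(j)}e^{-H}1_{\mathcal C(k)}\|_{L^p,L^p}\le C\|w\|_{L^p(\mathcal C(j))}\|w\|_{L^{p'}(\mathcal C(k))}\la j-k\ra^{-n-2\alpha}.
$$
Young's inequality on $\mathbb Z^n$ shows that $e^{-H}$ is bounded on $L^p$ whenever $w\in L^p_{loc}\cap L^{p'}_{loc}$. This gives all the positive assertions in (i).

Let $\sigma>0$. The map $g\mapsto P_{e^{-H/2}g}$ is continuous on $L^2$, and it is nonzero by the proof of Theorem \ref{T3}. So $P_u\ne0$ for some $u=e^{-H/2}g$ with $g\in C_c^\infty$. The map $P\mapsto2^{-\sigma}P(\cdot/2)$ acts on $\mathcal P$ with eigenvalues of modulus one, so none of its nonzero orbits tends to zero. Hence the $L^{n/\sigma}$ norms of $P_u$ on the annuli $|x|\sim2^{-j}$ do not tend to zero. By Proposition \ref{P2}, $u\notin L^{n/\sigma}(B(0,1))$. So $e^{-H/2}$ is unbounded on $L^p$ for $p\ge n/\sigma$, and by duality for $p\le n/(n-\sigma)$.

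\textbf{Step 2.} Hardy's inequality. Put $h=n/p$ and $\vartheta=\frac s{2\alpha}$. Choose $\beta>\sigma$ with $-2\alpha\le\beta<\min\{n-2\alpha,\frac n2\}$ such that the hypothesis of \eqref{S1}, or of \eqref{S2}, still holds with $\beta$ in place of $\sigma$. This is possible because $0<h<n$ and $s\le2\alpha$. Then $|K|\le Ck_\beta$, and the kernel of $e^{-tH_0}$ is bounded by $Ck_0$.

Since $2\beta<n$, we have $e^{-tH}\to0$ weakly as $t\to\infty$, so $\ker H=\{0\}$. The spectral theorem gives
$$
f=\frac1{\Gamma(\vartheta)}\lim_{R\to\infty}\int_0^Rt^{\vartheta-1}e^{-tH}H^\vartheta f\,dt\quad\text{in }L^2 .
$$
Thus $|f|\le CT_\beta^s|H^\vartheta f|$, and Lemma \ref{L3} yields
\begin{equation}\label{hardy}
\||x|^{-s}f\|_p\le C\|H^\vartheta f\|_p\qquad\text{if }\ s+\beta<h<n-\beta .
\end{equation}
In the same way, $\||x|^{-s}f\|_p\le C\|H_0^\vartheta f\|_p$ if $s<h<n$.

\textbf{Step 3.} The difference of the powers. In view of Step 2, it remains to prove, under either hypothesis, that
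\begin{equation}\label{rev}
\|H^\vartheta f-H_0^\vartheta f\|_p\le C\||x|^{-s}f\|_p=C\|f\|_{(h-s)}.
\end{equation}
This is clear for $s=2\alpha$, so let $s<2\alpha$. Then
$$
H^\vartheta f-H_0^\vartheta f=c_\vartheta\int_0^\infty(e^{-tH_0}f-e^{-tH}f)\,t^{-1-\vartheta}dt .
$$
Let $\gamma_1,\gamma_2>0$ satisfy $\gamma_1+\gamma_2=2\alpha-s$, so that
$$
(t_1+t_2)^{-1-\vartheta}\le t_1^{\frac{\gamma_1}{2\alpha}-1}t_2^{\frac{\gamma_2}{2\alpha}-1}.
$$
We use \eqref{duh} with $U=0$, and its adjoint. They show that $|H^\vartheta f-H_0^\vartheta f|$ is bounded by a constant times each of
$$
T_0^{\gamma_1}|V|\,T_\beta^{\gamma_2}|f|\qquad\text{and}\qquad T_\beta^{\gamma_2}|V|\,T_0^{\gamma_1}|f| .
$$
Multiplication by $V$ raises the index of $\|\cdot\|_{(h)}$ by $2\alpha$. Under the hypothesis of \eqref{S1}, two applications of Lemma \ref{L3} bound the first expression as in \eqref{rev}, provided that
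$$
\gamma_1<n-h,\qquad\gamma_2<h-s-\beta .
$$
Under the hypothesis of \eqref{S2}, they bound the second one, provided that
$$
\gamma_1<h-s,\qquad\gamma_2<n-\beta-h .
$$
In each case the two upper limits are positive and their sum is $n-s-\beta>2\alpha-s$. So suitable $\gamma_1,\gamma_2$ exist, and the proof is complete. \qed

\begin{remark}
Let $\alpha=m\in\N$, $\sigma_+=\max\{\sigma,0\}$ and $\sigma_+<\frac np<n-\sigma_+$. By \eqref{K2} and H\"older's inequality, $e^{-tH}$ satisfies generalized Gaussian $(p_0,p_0')$ estimates of order $2m$ for some $p_0<\min\{p,p'\}$. Under such estimates, Chen, Duong, Li and Yan \cite{CDLY} prove that
$$
\|e^{-itH}(H+1)^{-\beta}\|_{L^p,L^p}\le C(1+|t|)^\beta,\qquad\beta=n\big|\tfrac12-\tfrac1p\big| .
$$
So the Schr\"odinger group estimate that \cite{HWZD} gives for Kato class potentials holds for these Hardy operators in this range of $p$.
\end{remark}

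\appendix
\section{The Mellin symbol of $(-\Delta)^\alpha$}

Let $Y=Y(x/|x|)$ be a spherical harmonic of degree $\ell$. For $0<\Re\zeta<n$, the Fourier transform of $|x|^{-\zeta}Y$ is
$$
i^{-\ell}\pi^{n/2}2^{n-\zeta}\,\frac{\Gamma(\frac{\ell+n-\zeta}2)}{\Gamma(\frac{\ell+\zeta}2)}\,|\xi|^{\zeta-n}Y ;
$$
see \cite[Chapter IV, Theorem 4.1]{SW}. Consequently
\begin{equation}\label{riesz}
G_0*(|x|^{-\zeta-2\alpha}Y)=\Psi_\ell(\zeta)^{-1}|x|^{-\zeta}Y,\qquad0<\Re\zeta<2\sigma_*,
\end{equation}
and the integral converges absolutely. From \eqref{psi}, $\Psi_\ell(2\sigma_*-\zeta)=\Psi_\ell(\zeta)$. For $v\in C_c^\infty(\R^n\setminus\{0\})$, \eqref{riesz} shows that the Mellin transform of $|x|^{2\alpha}H_0v$ is $\Psi_\ell\widehat v_\ell$. So Plancherel's theorem gives
\begin{equation}\label{qform}
q[v]=\frac1{2\pi}\sum_\ell\int_\R\big(\Psi_\ell(\sigma_*+ir)+a\big)\|\widehat v_\ell(\sigma_*+ir)\|^2dr .
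\end{equation}

\begin{prop}\label{A1}
{\rm(a)} In every vertical strip, $|\Psi_\ell(\zeta)|$ is comparable to $(1+\ell+|\Im\zeta|)^{2\alpha}$ when the latter is large. So only finitely many pairs $(\ell,\zeta)$ in the strip satisfy $\Psi_\ell(\zeta)=-a$. If $\alpha\notin\N$, each point $-2\alpha-\ell-2i$, $i=0,1,\dots$, is a simple pole of $\Psi_\ell$.

{\rm(b)} If $a>a_*$, there is no root on $\Re\zeta=\sigma_*$. If $a_*\le a\le0$, the only root in $\sigma\le\Re\zeta\le\sigma_*$ is the solution $\sigma\in[0,\sigma_*]$ of $\Psi_0(\sigma)=-a$, and it occurs only for $\ell=0$. It is simple for $a>a_*$ and double for $a=a_*$. Moreover,
$$
\Psi_0(\sigma_*+ir)+a_*\ge c\min\{r^2,1\},\qquad r\in\R .
$$

{\rm(c)} There is always a root in $\Re\zeta\le\sigma_*$. If $\alpha\notin\N$, then $\sigma>-4\alpha$.
\end{prop}

\begin{proof}
Part (a) follows from \eqref{psi} and the formula $\Gamma(z+\alpha)/\Gamma(z)=z^\alpha(1+O(|z|^{-1}))$, valid for $|\arg z|\le\frac{3\pi}4$.

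For (b), evaluate \eqref{riesz} at a point of the unit sphere where $|Y|$ is maximal. Since $G_0>0$,
\begin{equation}\label{pf}
|\Psi_\ell(\zeta)|\ge\Psi_0(\Re\zeta),\qquad0<\Re\zeta<2\sigma_*,
\end{equation}
with equality only if $\ell=0$ and $\zeta$ is real. For a unit vector $e$, the function
$$
\frac1{\Psi_0(c)}=\int G_0(e-y)|y|^{-c-2\alpha}dy
$$
has positive second derivative on $(0,2\sigma_*)$ and is symmetric about $\sigma_*$. Hence $\Psi_0$ increases on $[0,\sigma_*]$ from $0$ to $-a_*$, with $\Psi_0'>0$ on $(0,\sigma_*)$ and $\Psi_0''(\sigma_*)<0$. Also $\Psi_\ell(\sigma_*+ir)>0$ by \eqref{psi}. These facts, \eqref{pf} and (a) give (b) for $a\ne0$. For $a=0$, the zeros are read off from \eqref{psi}.

For (c), we may assume $a>0$. If $\alpha\in\N$, then $\Psi_0+a$ is a nonconstant polynomial symmetric about $\sigma_*$, so it has a zero in $\Re\zeta\le\sigma_*$. If $\alpha<1$, then $\Psi_0$ goes from $-\infty$ to $0$ on $(-2\alpha,0)$, so $\sigma>-2\alpha$. If $1<\alpha\notin\N$, then $\Psi_0$ has exactly one zero between the consecutive poles $-2\alpha-2$ and $-2\alpha$, and this zero is simple. So $\Psi_0$ takes every real value on that interval, and $\sigma>-2\alpha-2>-4\alpha$.
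\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BD} G. Barbatis, E. B. Davies, Sharp bounds on heat kernels of higher order uniformly elliptic operators, J. Operator Theory 36 (1996), 179--198.
\bibitem{BGJP} K. Bogdan, T. Grzywny, T. Jakubowski, D. Pilarczyk, Fractional Laplacian with Hardy potential, Comm. Partial Differential Equations 44 (2019), 20--50.
\bibitem{BJ} K. Bogdan, T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators, Comm. Math. Phys. 271 (2007), 179--198.
\bibitem{BuD} T. A. Bui, P. D'Ancona, Generalized Hardy operators, Nonlinearity 36 (2023), 171--198.
\bibitem{CDLY} P. Chen, X. T. Duong, J. Li, L. Yan, Sharp endpoint $L^p$ estimates for Schr\"odinger groups, Math. Ann. 378 (2020), 667--702.
\bibitem{CKSV} S. Cho, P. Kim, R. Song, Z. Vondra\v cek, Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings, J. Math. Pures Appl. 143 (2020), 208--256.
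\bibitem{CSS} S. Coriasco, E. Schrohe, J. Seiler, Bounded imaginary powers of differential operators on manifolds with conical singularities, Math. Z. 244 (2003), 235--269.
\bibitem{Davies} E. B. Davies, Uniformly elliptic operators with measurable coefficients, J. Funct. Anal. 132 (1995), 141--169.
\bibitem{Frank} R. L. Frank, A simple proof of Hardy--Lieb--Thirring inequalities, Comm. Math. Phys. 290 (2009), 789--800.
\bibitem{FMS} R. L. Frank, K. Merz, H. Siedentop, Equivalence of Sobolev norms involving generalized Hardy operators, Int. Math. Res. Not. (2021), 2284--2303.
\bibitem{GM} F. Gregorio, S. Mildner, Fourth-order Schr\"odinger type operator with singular potentials, Arch. Math. 107 (2016), 285--294.
\bibitem{Herbst} I. W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, Comm. Math. Phys. 53 (1977), 285--294.
\bibitem{HWZD} S. Huang, M. Wang, Q. Zheng, Z. Duan, $L^p$ estimates for fractional Schr\"odinger operators with Kato class potentials, J. Differential Equations 265 (2018), 4181--4212.
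\bibitem{JW} T. Jakubowski, J. Wang, Heat kernel estimates of fractional Schr\"odinger operators with negative Hardy potential, Potential Anal. 53 (2020), 997--1024.
\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang, J. Zheng, Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential, Math. Z. 288 (2018), 1273--1298.
\bibitem{Kon} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.
\bibitem{Koz} V. A. Kozlov, Asymptotics of the Green function and Poisson kernels of a mixed parabolic problem in a cone I, II, Z. Anal. Anwendungen 8 (1989) and 10 (1991).
\bibitem{LS} V. Liskevich, Z. Sobol, Estimates of integral kernels for semigroups associated with second-order elliptic operators with singular coefficients, Potential Anal. 18 (2003), 359--390.
\bibitem{Merz} K. Merz, On scales of Sobolev spaces associated to generalized Hardy operators, Math. Z. 299 (2021), 101--121.
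\bibitem{Merz26} K. Merz, A H\"ormander spectral multiplier theorem for fractional Hardy operators, arXiv:2610.31532.
\bibitem{MS} P. D. Milman, Yu. A. Semenov, Global heat kernel bounds via desingularizing weights, J. Funct. Anal. 212 (2004), 373--398.
\bibitem{SW} E. M. Stein, G. Weiss, Introduction to Fourier Analysis on Euclidean Spaces, Princeton University Press, 1971.
\bibitem{Yafaev} D. Yafaev, Sharp constants in the Hardy--Rellich inequalities, J. Funct. Anal. 168 (1999), 121--144.
\end{thebibliography}

\end{document}
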